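# Multidimensional transonic shocks for the steady Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, local uniqueness and structural stability of transonic shocks for the full steady Euler–Poisson system with prescribed exit pressure, in flat nozzles of any dimension with rectangular or periodic cross-section. The flow may carry vorticity and variable entropy. No symmetry is assumed, and neither the shock strength nor the nozzle length need be small. A planar shock is structurally stable if and only if an explicit 2×2 determinant has no zero on the spectrum of the cross-section. This condition holds generically, and it holds for every cross-section in short nozzles and dilute flows with positive field. It can fail even when the field at the shock is positive, and non-planar flows then bifurcate from planar data.

## 1. Introduction

The steady Euler–Poisson system is
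$$
\begin{gathered}
\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=\rho\nabla\Phi,\\
\operatorname{div}\big(\rho\mathbf u(\tfrac12|\mathbf u|^2+h)\big)=\rho\mathbf u\cdot\nabla\Phi,\qquad \Delta\Phi=\rho-b.
\end{gathered}\tag{1}
$$
Here $\gamma>1$, $c^2=\gamma p/\rho$ and $h=c^2/(\gamma-1)$. We also use
$$\sigma=\log(p^{1/\gamma}/\rho),\qquad K=\tfrac12|\mathbf u|^2+h-\Phi .$$

**Previous results.** One-dimensional transonic shocks were studied by Gamba [9] and Luo–Xin [15]. For the one-dimensional isentropic model, Luo–Rauch–Xie–Xin [14] proved structural and dynamical stability when the electric field at the shock is positive. Radial shocks were constructed in [7], and time-periodic one-dimensional shocks in [17].

The multidimensional shock problem motivated the subsonic theory of Bae–Duan–Xie [3]. Bae–Duan–Xiao–Xie [2] name multidimensional transonic solutions as an ultimate goal, and prove stability of two-dimensional supersonic flows in nozzles below a critical length. Bae–Park [5, 6] treat three-dimensional potential and axisymmetric supersonic flows. Shock-free transonic flows are treated in [4]. To my knowledge, stability of a transonic shock of (1) under multidimensional perturbations has been open, even in two dimensions.

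For the Euler equations, stability of nozzle shocks was proved in two dimensions by Li–Xin–Yin [12]. In three dimensions it was proved by Liu–Xu–Yuan [13] for spherical shocks under a spectral condition, and by Weng–Xin [18] for cylindrical shocks. Rectangular nozzles with a *prescribed* force are treated in [19, 20]. In all these problems the supersonic flow can be found first. This is impossible for (1), because the supersonic flow depends through $\Phi$ on the unknown front and on the flow behind it.

**What is new.** Theorems 1 and 2 solve the coupled problem, with a necessary and sufficient condition. Theorem 3 shows that the exceptional cases really occur. Theorem 4 settles the role of the length restriction in [2]. Curved walls and time-dependent stability are not considered.

**Method.** We treat the hyperbolic and elliptic regions in one scale of Chemin–Lerner spaces [8], in which neither loses derivatives. We also use a form of Alinhac's good unknown [1] and the high-norm/low-norm iteration [10, 16]. Separating the vorticity from the elliptic part follows the spirit of [18], although we do it by a Hodge projection on cross-sections. Our determinant plays the role of the spectral condition in [13].

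## 2. Results

Write points as $(x,y)\in(0,L)\times\Sigma$, with $\dim\Sigma=n\ge1$, and write $\mathbf u=(u,v)$. From now on $\nabla$, $\operatorname{div}$ and $\partial_i$ act in $y$. Jumps are $[f]=f_+-f_-$, downstream minus upstream.

The cross-section $\Sigma$ is a flat torus or a box $\prod(0,\ell_i)$. On the walls of a box, the normal components of $v$ and $\nabla\Phi$ vanish. We extend functions on a box to $\prod\mathbb R/2\ell_i\mathbb Z$ by reflection, with $v_i$ odd in $y_i$ and everything else even, and we measure regularity after extension. This encodes the usual compatibility conditions. Let $\operatorname{spec}\Sigma$ be the set of lengths $|k|$ of Fourier frequencies of the torus. It contains $0$.

### The problem

A *background* is a one-dimensional solution $(\bar\rho,\bar u,\bar p,\bar\Phi)$ with $b=b_0>0$ constant and $\bar\rho\bar u=J>0$. It is supersonic on $I_-=[0,x_*]$, subsonic on $I_+=[x_*,L]$, and has a normal shock at $x_*$. Thus $[\bar\rho]>0$, $[\bar u]<0$, and $\bar\Phi$ and $E=\bar\Phi'$ are continuous. Both branches extend analytically past $x_*$. We set $M=\bar u/\bar c$ and normalize $\bar K=0$.

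We seek a front $x=x_*+\eta(y)$ and a classical solution of (1) on each side. Across the front, $\Phi$ must be $C^1$ and the Rankine–Hugoniot conditions must hold. The boundary conditions are
$$
(\rho,\mathbf u,p,\partial_x\Phi)\ \text{ given at }x=0,\qquad (p,\Phi)\ \text{ given at }x=L. \tag{2}
$$

Let $\Delta_j$, $j\ge0$, be smooth Littlewood–Paley blocks in $y$, with symbols $\varphi_j$. Let $X^r(I)$ be the space of $f\in C(I;L^2)$ with
$$\|f\|_{X^r}^2=\sum_j2^{2jr}\sup_{t\in I}\|\Delta_jf(t)\|_{L^2}^2<\infty .$$
Then $C(I;H^{r+1})\subset X^r\subset C(I;H^r)$. Put $X^r_a=\{f:\partial_t^if\in X^{r-i},\ 0\le i\le a\}$.

Fix an integer $s>n/2+2$, and fix $\chi\in C_c^\infty(0,L)$ equal to $1$ near $x_*$. Flatten the front by
$$x=t+\chi(t)\eta(y).\tag{3}$$
On each side, subtract the corresponding background branch at the physical point $x$, and regard the difference as a function of $(t,y)$. The distance from the background is
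$$\mathfrak d=\|\eta\|_{H^{s+1}}+\sum_\pm\Big(\|(\rho-\bar\rho,u-\bar u,v,p-\bar p)\|_{X^s_1(I_\pm)}+\|\Phi-\bar\Phi\|_{X_2^{s+1}(I_\pm)}\Big).$$
If $\mathfrak d$ is small, the flow is $C^1$ up to the boundary on each side, supersonic upstream and subsonic downstream, and its entropy increases across the front.

Let $\varepsilon$ be the size of the perturbation of the data. We measure $b$ in $C^s$, the exit potential in $H^{s+1}$, and the other data in (2) in $H^s$. The background is *structurally stable* if there is $C$ such that all data with sufficiently small $\varepsilon$ admit a solution with $\mathfrak d\le C\varepsilon$.

### The determinant

In linear equations all coefficients are those of the background, and we omit the bars. For $\kappa\ge0$ consider
$$
\begin{gathered}
uW'=Y,\qquad uY'=\kappa^2(\Psi-q),\qquad \Psi''=\kappa^2\Psi+\rho\,(q/c^2-\tau),\\
(1-M^2)q=\Psi+K-u^2W-(u^2+h)\tau .
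\end{gathered}\tag{4}
$$
Given two numbers $(\alpha,\eta)$, set $K=-\alpha$. Solve (4) on $I_-$ with $\tau=0$ and
$$(W,Y,\Psi,\Psi')(0)=(0,0,\alpha,0).$$
Continue to $I_+$, where $\tau$ is constant, by the following conditions at $x_*$:
$$
\begin{gathered}
{[W]}=[\Psi]=0,\qquad [Y]=-\kappa^2[u]\eta,\qquad [\Psi']=-[\rho]\eta,\\
\tau=\frac{[\rho]}{\rho_+h_+}\big(\Psi+K+E\eta-u_+u_-W\big).
\end{gathered}\tag{5}
$$
Define a real $2\times2$ matrix and its determinant by
$$\Gamma(\kappa)(\alpha,\eta)=(\Psi(L),-q(L)),\qquad D(\kappa)=\det\Gamma(\kappa).$$
The function $D$ is entire in $\kappa^2$.

**Theorem 1 (sharp criterion).** A background is structurally stable if and only if $D\ne0$ on $\operatorname{spec}\Sigma$. In that case there are $\varepsilon_0,\delta_0,C>0$ such that, for $\varepsilon\le\varepsilon_0$, problem (1)–(2) has exactly one transonic shock solution with $\mathfrak d\le\delta_0$. It satisfies $\mathfrak d\le C\varepsilon$.

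No point of the front is prescribed, and the exit pressure is attained exactly.

**Theorem 2 (validity of the criterion).**

(a) For every background, $D$ has finitely many zeros in $[0,\infty)$. If $E(x_*)\ge0$, then $D(0)>0$. Hence such a background, of any length and strength, is stable with cross-section $a\Sigma$ for all $a>0$ outside a set with no accumulation point in $[0,\infty)$. In particular, it is stable in all sufficiently narrow nozzles.

(b) Fix $\gamma$, $b_0$, $\Sigma$ and the entrance values of $(\bar\rho,\bar u,\bar p,E)$. Among the pairs $(x_*,L)$ for which the background exists, the unstable pairs form a relatively closed set of measure zero. No sign condition on $E$ is needed.

(c) Suppose $E(x_*)>0$. Let $A$ be an upper bound for $L$, for $1/E(x_*)$, and for $\bar u^{\pm1},\bar c^{\pm1},|\bar u'|,|\bar c'|,|\bar u-\bar c|^{-1}$ on both sides. There is $c_0(A,\gamma)>0$ such that, if $L\max\bar\rho\le c_0$, the background is stable for every $\Sigma$.

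For a fixed entrance state with $E(0)>0$, part (c) covers all sufficiently short nozzles. It also covers any fixed length once $\bar\rho(0),\bar p(0),b_0$ are multiplied by a sufficiently small common factor.

**Theorem 3 (resonance and symmetry breaking).** There are backgrounds with $E(x_*)>0$ for which $D$ changes sign. For any background with $D(0)\neq0$ for which $D$ changes sign, there are $\kappa_j\to\kappa_0>0$ and transonic shock solutions in $(0,L)\times(0,\pi/\kappa_j)$ that have exactly the data of the background, are not one-dimensional, and satisfy $\mathfrak d\to0$.

For shock-free flows we use the same definitions with $\eta=0$ and $I_-=[0,L]$.

**Theorem 4 (supersonic flow of any length).** Let a one-dimensional supersonic solution exist on $[0,L_{\max})$. As in [2], prescribe $(\mathbf u,\sigma,K,\partial_x\Phi)$ at $x=0$ and $\Phi$ at $x=L$. For each $\Sigma$ there is a set of lengths, with no accumulation point in $[0,L_{\max})$, such that the flow is structurally stable exactly when $L$ is outside this set. Local uniqueness then holds. For nonconstant periodic backgrounds of small amplitude, the exceptional set is infinite.

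## 3. Estimates in $X^r$

We work on the torus. The result for a box follows from uniqueness and reflection invariance.

Let $P$ be the projection onto divergence-free fields in $y$. Its symbol is $P(k)=I-k\otimes k/|k|^2$, with $P(0)=I$. Put $Q=I-P$.

**Lemma 5.** For $r>n/2$, $X^r$ is a Banach algebra. For $r>n/2+1$,
$$\|P(f\nabla g)\|_{X^r}+\|[P,f]\partial_ig\|_{X^r}\le C\|f\|_{X^r}\|g\|_{X^r},$$
$$\Big(\sum_j2^{2jr}\|[\Delta_j,f]\partial_ig\|_{L^2}^2\Big)^{1/2}\le C\|f\|_{H^r}\|g\|_{H^r}.$$

*Proof.* The $j$-th piece of each expression has Fourier coefficients $\sum_lm_j(k,l)\hat f(k-l)\hat g(l)$. Up to constants, the four symbols are
$$\varphi_j(k),\quad \varphi_j(k)P(k)l,\quad \varphi_j(k)(P(k)-P(l))l_i,\quad (\varphi_j(k)-\varphi_j(l))l_i .$$
Each is bounded by $C\min(\langle k-l\rangle,\langle l\rangle)^a$, with $a=0$ for the first and $a=1$ for the others. For the second, use $P(k)l=P(k)(l-k)$. For the third, use $|P(k)-P(l)||l|\le C|k-l|$. For the fourth, use the mean value theorem if $|l|\le2^{j+2}$; otherwise $|l|\le2|k-l|$ on the support.

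For $j\ge1$, each symbol vanishes unless $\max(|k-l|,|l|)\ge2^{j-2}$. Split the sum according to which of these two frequencies is larger. Young's inequality and $\|\langle k\rangle^a\hat f\|_{\ell^1}\le C\|f\|_{H^r}$ bound the $L^2$ norm of the $j$-th piece by
$$C\sum_{j'\ge j-3}\big(\|\Delta_{j'}f\|_{L^2}\|g\|_{H^r}+\|f\|_{H^r}\|\Delta_{j'}g\|_{L^2}\big).$$
Take the supremum in $t$ where required, multiply by $2^{jr}$, and apply Young's inequality in $j$. ∎

**Lemma 6.** Let $B_i=\bar B_i(t)+B_i'(t,y)$, with $\bar B_i$ smooth and $B_i'$ small in $X_1^s$. Suppose the $B_i$ have a uniformly positive symmetrizer bounded in $X^s_1$. For $r\in\{s-1,s\}$, the Cauchy problem $\partial_tV+B_i\partial_iV=F$, $V(t_0)=V_0$, has a unique solution, and
$$\|V\|_{X^r_1}\le C(\|V_0\|_{H^r}+\|F\|_{X^r}).$$
The same holds for $\partial_tV+P(\theta\cdot\nabla V)=F$ in the range of $P$, if $\theta$ is small in $X^s_1$. If the coefficients and symmetrizer are independent of $y$, any $r$ is allowed.

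*Proof.* The standard theory of symmetric hyperbolic systems [10, 16] gives a unique solution in $C(I;H^r)$. The $L^2$ energy estimate for $\Delta_jV$ is
$$\sup_t\|\Delta_jV\|\le C\Big(\|\Delta_jV_0\|+\int_I\big(\|\Delta_jF\|+\|[\Delta_j,B'_i]\partial_iV\|\big)dt\Big).$$
Take the weighted $\ell^2$ norm, and use Minkowski's inequality and Lemma 5. The commutators contribute at most $C\|B'\|_{X^s}\sup_t\|V\|_{H^r}$. This is finite and can be absorbed. The equation then bounds $\partial_tV$.

For the projected equation, solve
$$\partial_tV+\theta\cdot\nabla V=F-[P,\theta\cdot\nabla]V$$
by a Neumann series, using Lemma 5. Applying $Q$ gives $\partial_tQV+Q(\theta\cdot\nabla QV)=0$. Hence $QV=0$ by the $L^2$ estimate. For $V=PV$ the two equations coincide. Finally, there are no commutators when the coefficients are independent of $y$. ∎

## 4. Reformulation

### Unknowns

Put $m=\rho u$ and $U=(m,v,\sigma,K)$. We have $dh=dp/\rho+h\,d\sigma$ and $d\rho=dp/c^2-\rho\,d\sigma$. At $v=0$ these give
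$$
\begin{aligned}
(1-M^2)\,dp/\rho&=dK+d\Phi-(u/\rho)\,dm-(u^2+h)\,d\sigma,\\
u\,du&=dK+d\Phi-dp/\rho-h\,d\sigma,\\
d(mu+p)&=u\,dm+\rho\,(dK+d\Phi-h\,d\sigma).
\end{aligned}\tag{6}
$$
Since $M\neq1$, the state near either background branch is an analytic function of $(U,\Phi)$. The background value of $U$ is constant on each side.

Let $\mathbf u^\flat=u\,dx+v\cdot dy$. For $C^1$ flows with $\rho,u>0$, the fluid equations in (1) are equivalent to conservation of mass, transport of $\sigma$ and $K$ along $\mathbf u$, and Crocco's relation
$$\iota_{\mathbf u}d\mathbf u^\flat=h\,d\sigma-dK.\tag{7}$$
Given the transport equations, both sides of (7) annihilate $\mathbf u$. It therefore suffices to impose the $dy$ components of (7), in either coordinate system.

Our unknown is $z=(V_\pm,\Psi_\pm,\eta)$, where
$$\Psi=\Phi-\bar\Phi(x),\qquad V=(w,\tilde v,\tau,K),\qquad \tau=\sigma-\bar\sigma,$$
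and
$$
\begin{aligned}
&w=m-J,&&\tilde v=v&&\text{on }I_-,\\
&w=\rho(u-\chi v\cdot\nabla\eta)-J,&&\tilde v=v+(u-\bar u(x))\chi\nabla\eta&&\text{on }I_+.
\end{aligned}
$$
The downstream choice of $\tilde v$ prevents a loss of derivatives in the equation for $P\tilde v$.

Let $\mathcal X^r$ be the space of $z$ with $V_\pm\in X_1^r$, $\Psi_\pm\in X_2^{r+1}$ and $\eta\in H^{r+1}$. Denote its norm by $\|z\|_r$.

Write $O_j$ for a function of $(t,V,\Psi,\eta,\nabla\eta)$ that is smooth in $t$, analytic in the other arguments on a fixed neighbourhood of $0$, and vanishes to order $j$ at $0$. On the front it may depend on both traces. Such functions are estimated by their power series in the algebras $X^r$, $X_1^r$ and $H^r$.

Define the linear expression $q$ by
$$(1-M^2)q=\Psi+K-\bar uw/\bar\rho-(\bar u^2+\bar h)\tau .$$
By (6) and the implicit function theorem,
$$
\begin{gathered}
p-\bar p(x)=\bar\rho q+O_2,\qquad \rho-\bar\rho(x)=\bar\rho\,(q/\bar c^2-\tau)+O_2,\\
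u-\bar u(x)=(K+\Psi-q-\bar h\tau)/\bar u+O_2,\qquad v=\tilde v+O_2 .
\end{gathered}\tag{8}
$$
Coefficients of linear terms are evaluated at $t$. In particular, $\|z\|_s$ and $\mathfrak d$ are comparable when either is small.

### Upstream equations

Solving the fluid equations for $\partial_xU$ gives
$$\partial_xU+B_i\partial_iU=C_i\partial_i\Phi,$$
with $B_i,C_i$ analytic in $(U,\Phi)$.

This system is symmetrizable. In the variables $(p,\mathbf u,\sigma)$ the Euler equations have their usual symmetric form, and the coefficient $A_0$ of $\partial_x$ is positive because $u>c$. If $N=\partial(p,\mathbf u,\sigma)/\partial U$, then $S=N^{\mathsf T}A_0N$ symmetrizes the $B_i$.

Put $\lambda=1+\chi'\eta$. Under (3), $\partial_x$ becomes $\lambda^{-1}\partial_t$, and $\partial_i$ becomes $\partial_i-\lambda^{-1}\chi\,\partial_i\eta\,\partial_t$. With $R=\lambda^{-1}(I-\chi\,\partial_i\eta\,B_i)$ we obtain
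$$\partial_tV+R^{-1}B_i\partial_iV=R^{-1}C_i\big(\partial_i\Psi-\lambda^{-1}\chi\,\partial_i\eta\,\partial_t\Psi\big).\tag{9}$$
The matrix $SR$ is a positive symmetrizer for (9).

### Downstream equations

In the new coordinates the velocity field is $a(\partial_t+\theta\cdot\nabla)$, where $a=(u-\chi v\cdot\nabla\eta)/\lambda$ and $\theta=v/a=O_1$. Moreover
$$\mathbf u^\flat-\bar u(x)\,dx=\lambda(u-\bar u(x))\,dt+\tilde v\cdot dy,$$
and $\bar u(x)\,dx$ is closed. The fluid equations are therefore exactly
$$
\begin{gathered}
\partial_tw+\operatorname{div}(\lambda\rho v)=0,\qquad (\partial_t+\theta\cdot\nabla)(\tau,K)=0,\\
(\partial_t+\theta\cdot\nabla)\tilde v=\nabla\big(\lambda(u-\bar u(x))\big)+\theta_i\nabla\tilde v_i+a^{-1}(h\nabla\tau-\nabla K).
\end{gathered}\tag{10}
$$
Since $Q\tilde v$ is a gradient,
$$\theta\cdot\nabla\tilde v=P(\theta\cdot\nabla P\tilde v)+P\big(\theta_i\nabla(Q\tilde v)_i\big)+Q(\theta\cdot\nabla\tilde v).$$
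By (8), the last equation in (10) takes the form
$$
\begin{aligned}
&\partial_t\tilde v+\bar u^{-1}\nabla(q-\Psi)+P(\theta\cdot\nabla P\tilde v)\\
&\qquad=\nabla O_2+\sum_lO_1\nabla V_l-P\big(\theta_i\nabla(Q\tilde v)_i\big)-Q(\theta\cdot\nabla\tilde v).
\end{aligned}\tag{11}
$$
Let $r\in\{s-1,s\}$. By Lemma 5, the right side is quadratically small in $X^{r-1}$, and **its $P$ part is quadratically small in $X^r$**.

### Jump conditions

With $j=\rho(u-v\cdot\nabla\eta)>0$, the conditions on the front are equivalent to
$$[j]=[K]=[ju+p]=0,\qquad [v]+[u]\nabla\eta=0,\qquad [\Phi]=[\partial_x\Phi]=0.$$
At $x_*+\eta$, the background jumps of $\bar\Phi$, $E$ and $J\bar u+\bar p$ are respectively $0$, $[\bar\rho]\eta$ and $[\bar\rho]E\eta$, up to $O(\eta^2)$. By (6), the jump conditions say that the expressions (L3) and (L4) below equal terms $O_2$.

### Operator form

The linearized operator $\mathcal L$ has the following rows, with bars omitted.

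- **(L1)** On $I_\pm$: $\ \partial_tw+\rho\operatorname{div}\tilde v$, $\ \partial_t\tilde v+u^{-1}\nabla(q-\Psi)$, $\ \partial_t\tau$, $\ \partial_tK$.
- **(L2)** On $I_\pm$: $\ (\partial_t^2+\Delta_y)\Psi-\rho(q/c^2-\tau)$.
- **(L3)** At $x_*$: $\ [\Psi]$, $\ [\partial_t\Psi]+[\rho]\eta$.
- **(L4)** At $x_*$: $\ [w]$, $\ [K]$, $\ [\tilde v]+[u]\nabla\eta$, $\ [uw+\rho(K+\Psi-h\tau)]+[\rho]E\eta$.
- **(L5)** At $0$: $\ w,\ \tilde v,\ \tau,\ K+\Psi,\ \partial_t\Psi$. At $L$: $\ \Psi,\ q$.

Define the space $\mathcal Y^r$ of right sides as follows. The rows (L2), the downstream mass row and the $Q$ part of the downstream velocity row lie in $X^{r-1}$. The rest of (L1) lies in $X^r$. The rows $[\Psi]$ and $\Psi(L)$ lie in $H^{r+1}$. All other rows lie in $H^r$.

Define $\mathcal B(z)\dot z$ to be $(R^{-1}B_i-\bar B_i)\partial_i\dot V$ in the upstream rows (L1), where $\bar B_i$ is the value of $B_i$ at $z=0$. In the downstream rows (L1) it is
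$$\big(0,\ P(\theta\cdot\nabla P\dot{\tilde v}),\ \theta\cdot\nabla\dot\tau,\ \theta\cdot\nabla\dot K\big).$$
It is zero in all other rows. For small $z$, the free boundary problem is equivalent to
$$(\mathcal L+\mathcal B(z))z=\mathcal N(z)+\mathcal G(z).\tag{12}$$
Here $\mathcal N$ collects the quadratic remainders. The term $\mathcal G$ contains the perturbations of the boundary data, and $-(b-b_0)(t+\chi\eta,y)$ in row (L2).

We have $\mathcal B(0)=0$ and $\mathcal N(0)=0$. For $z,z'$ small in $\mathcal X^s$ and $r\in\{s-1,s\}$,
$$
\begin{aligned}
\|(\mathcal B(z)-\mathcal B(z'))\dot z\|_{\mathcal Y^{r-1}}&\le C\|z-z'\|_{s-1}\|\dot z\|_r,\\
\|\mathcal N(z)-\mathcal N(z')\|_{\mathcal Y^r}&\le C(\|z\|_r+\|z'\|_r)\|z-z'\|_r,\\
\|\mathcal G(z)\|_{\mathcal Y^s}&\le C\varepsilon,\\
\|\mathcal G(z)-\mathcal G(z')\|_{\mathcal Y^{s-1}}&\le C\varepsilon\|z-z'\|_{s-1}.
\end{aligned}\tag{13}
$$

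The first line holds because $X^{r-1}$ is an algebra. For the second, apply Lemma 5 to the following complete list of remainders:

- terms $O_1\partial_{t,y}\Psi$ in (9);
- $\operatorname{div}O_2$ in the downstream mass equation;
- the right side of (11);
- terms $O_2$, $O_1\partial_{t,y}\Psi$, $O_1\partial_{t,y}^2\Psi$ and $O_0\nabla^2\eta\,\partial_t\Psi$ in Poisson's equation;
- terms $O_2$ on the boundaries, where the remainder in $[\Psi]$ depends on $\eta$ alone and so lies in $H^{r+1}$.

The last two lines follow from the Sobolev composition estimate and the inclusion $C(I;H^r)\subset X^{r-1}$.

## 5. The linear problem

We split $\mathcal L=\mathcal L_0+\mathcal K$. To obtain $\mathcal L_0$, delete $\rho(q/c^2-\tau)$ from (L2), $[\rho]\eta$ from (L3), and $[\rho]E\eta$ from (L4). Also replace the exit row $q$ by $q+\hat\eta(0)$, where $\hat\eta(0)$ is the mean of $\eta$. By inspection, $\mathcal K$ gains a derivative:
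$$\|\mathcal K\dot z\|_{\mathcal Y^r}\le C\|\dot z\|_{r-1}.\tag{14}$$

**Proposition 7.** Let $\|z\|_s$ be small and $r\in\{s-1,s\}$. For each $F\in\mathcal Y^r$, the equation $(\mathcal L_0+\mathcal B(z))\dot z=F$ has a unique solution $\dot z=\mathcal R_zF\in\mathcal X^r$, and $\|\dot z\|_r\le C\|F\|_{\mathcal Y^r}$.

For $z=0$ this holds for every $r$. The constant is then locally uniform in the background, and depends on the torus only through a lower bound for its nonzero frequencies.

*Proof.* The system is triangular. We omit the dots.

*Step 1: the potential.* At frequency $|k|=\kappa$, the Green function of $-\partial_t^2+\kappa^2$, with a Neumann condition at $0$ and a Dirichlet condition at $L$, is
$$G_\kappa(t,t')=\frac{\cosh(\kappa\min(t,t'))\,\sinh(\kappa(L-\max(t,t')))}{\kappa\cosh\kappa L}.$$
For $t\ne t'$ and $i,i'\in\{0,1\}$,
$$|\partial_t^i\partial_{t'}^{i'}G_\kappa|\le C\langle\kappa\rangle^{i+i'-1}e^{-\kappa|t-t'|}.$$
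The jump and boundary data enter through $G_\kappa$ and $\partial_{t'}G_\kappa$ at $t'=0,x_*,L$. Apply Plancherel's theorem and Minkowski's inequality on each dyadic block. This bounds $\Psi$ in $X^{r+1}$ and $\partial_t\Psi$ in $X^r$. The equation bounds $\partial_t^2\Psi$ in $X^{r-1}$.

*Step 2: the supersonic flow.* Now $\nabla\Psi\in X^r$ and $V_-(0)\in H^r$ are known. Lemma 6 gives $V_-\in X^r_1$.

*Step 3: the transported quantities.* Since $P\nabla\eta=0$, the rows (L4) determine $w_+,K_+,\tau_+$ and $P\tilde v_+$ at $x_*$, in $H^r$. Lemma 6 gives $K_+,\tau_+,P\tilde v_+\in X_1^r$.

*Step 4: the elliptic part.* The mean of $w_+$ is found by integration from $x_*$. For $k\ne0$, let $Z$ be the $k$-th coefficient of $\kappa^{-1}\operatorname{div}\tilde v$, which determines that of $Q\tilde v$. The $k$-th coefficient of $w$ satisfies
$$w'+\kappa\rho Z=f_1,\qquad Z'+\frac{\kappa w}{\rho(1-M^2)}=f_2.\tag{15}$$
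The right sides are known in $X^{r-1}$. The values of $w$ at both ends are known in $H^r$; the value at $L$ comes from the exit row.

For the homogeneous system,
$$\operatorname{Re}(w\overline Z)'=-\kappa\Big(\rho|Z|^2+\frac{|w|^2}{\rho(1-M^2)}\Big).$$
So the boundary problem (15) is uniquely solvable. Its Green matrix is uniformly bounded for $\kappa$ in compact subsets of $(0,\infty)$. This handles any fixed finite number of dyadic blocks.

For the high blocks, put $\zeta_\pm=w\pm\rho\sqrt{1-M^2}\,Z$. Then
$$\zeta_\pm'\pm\kappa(1-M^2)^{-1/2}\zeta_\pm=O(|f|+|\zeta|).$$
Integrate $\zeta_+$ forward from $x_*$ and $\zeta_-$ backward from $L$. The sum $\zeta_++\zeta_-=2w$ is given at both ends. On block $j$, the coupling between the two ends is exponentially small in $2^j$. Thus, for large $j$,
$$\sup_t\|\Delta_j\zeta\|\le C\big(\|\Delta_jw(x_*)\|+\|\Delta_jw(L)\|\big)+C2^{-j}\sup_t\big(\|\Delta_jf\|+\|\Delta_j\zeta\|\big).$$
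Absorb the last term and sum over $j$. Together with (15), this gives $w_+,Q\tilde v_+\in X_1^r$.

*Step 5: the front.* Since $[u]\ne0$, the $Q$ part of the row $[\tilde v]+[u]\nabla\eta$ determines $\nabla\eta\in H^r$. The mean of the exit row determines $\hat\eta(0)$.

Every row has now been used, and each step has a unique solution. ∎

**Lemma 8.** The operator $\mathcal L$ has a nontrivial kernel at frequency $k$ if and only if $D(|k|)=0$.

*Proof.* Impose all homogeneous rows except the two at the exit, and put $\alpha=\Psi(0)$. Then $K=-\alpha$ and $P\tilde v=0$ on both sides. Also $\tau=0$ upstream, and $\tau$ is constant downstream.

Put $W=w/J$ and $Y=-ik\cdot\tilde v$. Since $J[u]=-u_+u_-[\rho]$, the remaining rows become (4) and (5), with the stated initial values. The solutions are therefore parametrized by $(\alpha,\eta)$. The exit rows say that $\Gamma(|k|)(\alpha,\eta)=0$. ∎

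**Proposition 9.** There is $\kappa_1$, locally uniform in the background, such that $D(\kappa)\ne0$ for $\kappa\ge\kappa_1$.

Suppose also that $D\ne0$ on $\operatorname{spec}\Sigma$. Then for small $\|z\|_s$ and $r\in\{s-1,s\}$, the equation $(\mathcal L+\mathcal B(z))\dot z=F\in\mathcal Y^r$ has a unique solution in $\mathcal X^r$, and $\|\dot z\|_r\le C\|F\|_{\mathcal Y^r}$.

*Proof.* The equation is equivalent to $\dot z=\mathcal R_zF_1$ with $(I+\mathcal K\mathcal R_z)F_1=F$.

First take $z=0$, so that all operators preserve frequencies. By (14), $\mathcal K\mathcal R_0$ has norm at most $C/\kappa_1\le\frac12$ on frequencies $|k|\ge\kappa_1$, if $\kappa_1$ is large. Applying this on circles of length $2\pi/\kappa$, $\kappa\geq1$, and using Lemma 8 proves the first assertion.

At each of the finitely many remaining frequencies, $\mathcal K\mathcal R_0$ acts on a product of spaces of continuous functions of $t$ and a finite-dimensional space. Its function components are bounded in $C^1$, so it is compact. By Lemma 8 and the Fredholm alternative, $I+\mathcal K\mathcal R_0$ is invertible at that frequency. It is therefore invertible on $\mathcal Y^r$.

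For general $z$ we have $\mathcal R_z-\mathcal R_0=-\mathcal R_0\mathcal B(z)\mathcal R_z$, as maps into $\mathcal X^{r-1}$. The derivative lost by $\mathcal B(z)$ is regained by $\mathcal K$:
$$\mathcal Y^r\xrightarrow{\ \mathcal R_z\ }\mathcal X^r\xrightarrow{\ \mathcal B(z)\ }\mathcal Y^{r-1}\xrightarrow{\ \mathcal R_0\ }\mathcal X^{r-1}\xrightarrow{\ \mathcal K\ }\mathcal Y^r .$$
Hence $\mathcal K\mathcal R_z-\mathcal K\mathcal R_0$ has norm at most $C\|z\|_s$ on $\mathcal Y^r$. A Neumann series completes the proof. ∎

## 6. Proof of Theorem 1

**Sufficiency.** On the ball $\|z\|_s\le\delta$ define
$$\mathcal Tz=(\mathcal L+\mathcal B(z))^{-1}\big(\mathcal N(z)+\mathcal G(z)\big).$$
By (13) and Proposition 9, $\|\mathcal Tz\|_s\le C(\|z\|_s^2+\varepsilon)$. So $\mathcal T$ preserves the ball if first $\delta$ and then $\varepsilon$ are chosen small. Next,
$$
\begin{aligned}
(\mathcal L+\mathcal B(z))(\mathcal Tz-\mathcal Tz')={}&\mathcal N(z)-\mathcal N(z')+\mathcal G(z)-\mathcal G(z')\\
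&-(\mathcal B(z)-\mathcal B(z'))\mathcal Tz'.
\end{aligned}
$$
The estimates at level $s-1$ give
$$\|\mathcal Tz-\mathcal Tz'\|_{s-1}\le C(\delta+\varepsilon)\|z-z'\|_{s-1}.\tag{16}$$
By Fatou's lemma, the ball is complete in the $\mathcal X^{s-1}$ metric. Thus (12) has exactly one solution in the ball. Absorbing $C\|z\|_s^2$ gives $\|z\|_s\le C\varepsilon$.

**Necessity.** Suppose $D(|k|)=0$, and choose $(g_1,g_2)\in\mathbb R^2$ outside the range of $\Gamma(|k|)$. Perturb only the exit values of $(\Phi,p)$, by $\nu(g_1,-\bar\rho(L)g_2)\cos(k\cdot y)$ with $\nu$ small. For a box, use $\prod\cos(k_iy_i)$ instead.

If there were solutions with $\|z\|_s=O(\nu)$, then (12) and (13) would give $\mathcal Lz=\mathcal G+O(\nu^2)$ in $\mathcal Y^{s-1}$. Take the $k$-th Fourier coefficient and integrate from the entrance, as in Lemma 8. This gives
$$\Gamma(|k|)\big(\hat\Psi(0,k),\hat\eta(k)\big)=c_k\nu\,(g_1,g_2)+O(\nu^2),\qquad c_k\ne0 .$$
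Dividing by $\nu$ and letting $\nu\to0$ contradicts the choice of $(g_1,g_2)$. ∎

## 7. Proof of Theorem 2

Subscripts 1 and 2 denote the solutions of (4)–(5) with $(\alpha,\eta)=(1,0)$ and $(0,1)$. Thus
$$D=(\Psi_2q_1-\Psi_1q_2)(L).$$

**(a)** The entire function $D$ is nonzero for large $\kappa$, so it has finitely many zeros in $[0,\infty)$.

At $\kappa=0$ we have $\Psi_1\equiv1$ and $q_1\equiv0$, so $D(0)=-q_2(L)$. Suppose $E(x_*)\ge0$. Then $\tau_2\ge0$ and $W_2=0$. On $I_+$,
$$\Psi_2''=\frac{\rho}{c^2-u^2}\big(\Psi_2-(u^2+h)\tau_2\big)-\rho\tau_2,\qquad \Psi_2(x_*)=0,\quad\Psi_2'(x_*)=-[\rho]<0.$$
So $\Psi_2$ is concave as long as it is negative, and hence stays negative. Therefore $q_2(L)<0$ and $D(0)>0$. The exceptional dilations are the numbers $a=|k|/\kappa$, where $k\neq0$ and $\kappa$ is one of the finitely many zeros of $D$.

**(b)** The set of admissible $(x_*,L)$ is open. It is connected, since the admissible $x_*$ form an interval and $L$ can always be decreased towards $x_*$. For fixed $\kappa$, $D$ is real analytic on this set. Its defining ODEs also extend it analytically to a neighbourhood of $(0,0)$.

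At $(0,0)$ we have $\Psi_1=1$ and $q_1=\Psi_2=0$. Hence
$$D=\frac{(u_+^2+h_+)[\rho]\,E(0)}{(1-M_+^2)\rho_+h_+}.$$
If $E(0)=0$, then at the same point
$$\partial_LD=-q_2'=\frac{[\rho]-\kappa^2u_+[u]}{1-M_+^2}>0 .$$
So for no $\kappa$ does $D$ vanish identically in $(x_*,L)$. By Proposition 9, only finitely many frequencies matter locally. The unstable set is thus locally the zero set of a nontrivial analytic function.

**(c)** By (a) we may assume $\kappa>0$. Take a real solution of (4)–(5) with $\Psi(L)=q(L)=0$. Put
$$N=\sup|\Psi|,\qquad N_1=(1+\kappa L)N,\qquad \psi=Y/\kappa^2 .$$
Note that $|K|\le N$. All constants below depend only on $A$ and $\gamma$. The normal shock relation $u_--u_+=\frac{2u_-}{\gamma+1}(1-M_-^{-2})$ bounds $|[u]|$ and $[\rho]/\rho_+$ from below.

*Upstream.* We have
$$W'=\frac\kappa u(\kappa\psi),\qquad(\kappa\psi)'=-\frac{\kappa uW}{M^2-1}+O(\kappa N).$$
Gronwall's inequality for $u^2W^2/(M^2-1)+\kappa^2\psi^2$ gives $|W|+\kappa|\psi|\le C\kappa LN$. Hence $|W|+|\psi|\le CN_1$ on $I_-$.

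*The front.* We claim that $|\eta|\le C_1N_1$ for a large constant $C_1$. Otherwise, after a change of sign, $\eta>C_1N_1$. By (5), $\psi(x_*+)>0$ and $\tau\ge\eta/C-CN_1$.

As long as $\psi>0$ downstream, $W$ increases, so $W\ge-CN_1$. It follows that $-q\ge\eta/C-CN_1>N$, and so $u\psi'=\Psi-q>0$. Thus $\psi$ stays positive up to $L$, and $q(L)<0$. This contradiction proves the claim.

*Downstream.* Now $|\tau|\le CN_1$, and $q(L)=0$ gives $|W(L)|\le CN_1$. The maximum principle for
$$u(uW')'=\kappa^2\Big(\frac{u^2W}{1-M^2}+O(N_1)\Big)$$
gives $|W|\le CN_1$ on $I_+$. So $|q|\le CN_1$ on both sides.

*The potential.* The function $\Psi$ solves
$$\Psi''-\kappa^2\Psi=\rho(q/c^2-\tau)-[\rho]\eta\,\delta_{x_*},\qquad \Psi'(0)=\Psi(L)=0.$$
Since $0\le G_\kappa\le\min(L,1/\kappa)\le2L/(1+\kappa L)$, we obtain $N\le CL(\max\bar\rho)N$. If $L\max\bar\rho$ is small, then $N=0$, and so $\alpha=\eta=0$. Thus $D(\kappa)\ne0$. ∎

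## 8. Proof of Theorem 3

### Step 1: periodic supersonic flows

Fix $b_0$ and the upstream entropy, and take $J$ so large that the state $\rho=b_0$ is supersonic. With $K=0$, nearby one-dimensional flows solve
$$\Phi'=E,\qquad E'=\rho(\Phi,J)-b_0,\qquad J'=0.\tag{17}$$
Put $\mathcal V(\Phi,J)=b_0\Phi-(Ju+p)$. By (6),
$$\mathcal V_\Phi=b_0-\rho,\qquad \mathcal V_J=-u,\qquad \mathcal V_{\Phi\Phi}=\frac{\rho}{u^2-c^2}>0.$$
So the state $\rho=b_0$, $E=0$ is a nondegenerate centre. The energy above the centre,
$$e=\tfrac12E^2+\mathcal V-\mathcal V|_{\rho=b_0},$$
is conserved, and $\partial_Je=J/b_0-u$.

The period $T(e,J)$ is smooth up to $e=0$, and
$$T(0,J)=2\pi\sqrt{(J^2/b_0^2-c_b^2)/b_0},$$
where $c_b$ is the sound speed at density $b_0$. Fix an orbit with $e>0$ so small that $T_J>0$. Near it choose an angle $\phi(\Phi,E,J)\in\mathbb R/\mathbb Z$ with $\phi'=1/T$ along (17).

Choose $x_0>0$ with $E(x_0)>0$, and place the shock at $x_*=x_0+NT$, with $N$ a large integer. Put $L=x_*+\ell$, where $\ell$ is fixed and so small that the subsonic branch exists and $E(L)>0$. Up to translation, this branch does not depend on $N$.

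### Step 2: a long-wave limit

Fix $\mu>0$ and let $\kappa^2=\mu x_*^{-3}$. On $I_-$ put $f=\Psi_1-1$, $W=W_1$ and $Y=Y_1$. By (4), the vector $\xi=(f,f',JW)$ solves the variational equation of (17), with zero initial data and forcing
$$\big(0,\ \kappa^2(1+f),\ JY/u\big).$$
Put $\Theta=T\,d\phi(\xi)$ and $\mathcal E=de(\xi)$. Then
$$(f,f')=\Theta\,(E,E')+O(|\mathcal E|+|W|).\tag{18}$$
Differentiating $e'=0$ and $\phi'=1/T$, and using $u'=uE/(u^2-c^2)$ in the equation for $Y$, we find
$$
\begin{aligned}
\Theta'&=-(T_e\mathcal E+T_JJW)/T+O\big(|Y|+\kappa^2|1+f|\big),\\
\mathcal E'&=J(\rho/b_0-1)Y+\kappa^2E(1+f),\\
W'&=Y/u,\\
Y'&=\kappa^2\big(1/u+\Theta u'+O(|\mathcal E|+|W|)\big).
\end{aligned}\tag{19}
$$
Each $O$-term is a linear combination of the indicated quantities with fixed periodic coefficients.

Rescale by $x=x_*\varsigma$ and $(\tilde{\mathcal E},\tilde W,\tilde Y)=(x_*\mathcal E,x_*W,x_*^2Y)$. Then (19) becomes an inhomogeneous linear system on $0\le\varsigma\le1$ with uniformly bounded coefficients. Its solutions are uniformly bounded and equicontinuous.

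As $N\to\infty$, the $O$-terms and the term $\kappa^2E(1+f)$ contribute $O(1/x_*)$. The other coefficients converge weak-* to their means. Since $E'=\rho-b_0$, the means of $\rho$, $1/u$ and $u'$ are $b_0$, $b_0/J$ and $0$. Passing to the limit in the integral equations gives
$$\tilde Y=\frac{\mu b_0}{J}\varsigma,\qquad\tilde W=\frac{\mu b_0^2}{2J^2}\varsigma^2,\qquad\tilde{\mathcal E}=0,\qquad\Theta=\Theta_*\varsigma^3,\quad \Theta_*=-\frac{\mu b_0^2T_J}{6JT}.$$
Hence, just upstream of the shock,
$$(\Psi_1,\Psi_1',W_1,Y_1)\to(1+\Theta_*E,\ \Theta_*E',\ 0,\ 0).$$

The determinant is unchanged if we compute its first column with $(\alpha,\eta)=(1,-\Theta_*)$. By (5) and continuous dependence, that solution converges downstream to
$$\Psi=1+\Theta_*E,\qquad W=Y=\tau=0,\qquad q=\frac{\Theta_*E}{1-M^2}.$$
The second column converges to its value at $\kappa=0$. For that solution, $\tau_2>0$ and $(1-M^2)q_2=\Psi_2-(u^2+h)\tau_2$. Therefore
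$$\lim_{N\to\infty}D(\kappa)=D(0)+\Theta_*\,\tau_2\,\frac{E\,(u^2+h)}{1-M^2}\Big|_{x=L}.$$
Here $D(0)>0$ does not depend on $N$. The limit is negative for large $\mu$. So $D$ changes sign when $N$ is large.

### Step 3: bifurcation

We use Krasnosel'skii's degree argument [11]. Let $D(0)\neq0$, and let $\kappa_0$ be the largest zero at which $D$ changes sign. Take an arbitrarily short interval $[\kappa_-,\kappa_+]$ around $\kappa_0$ on which the functions $D(l\kappa)$, $l=1,2,\dots$, can vanish only at $\kappa_0$. Choose $l_0$ with $l_0\kappa_->\kappa_1$.

Work on the circle of length $2\pi/\kappa$, with unperturbed data. At the frequencies $\pm l\kappa$, $1\le l\le l_0$, drop the two exit conditions. Prescribe instead that the coefficients of $(\Psi(0),\eta)$ at these frequencies equal $a_l\in\mathbb R^2$. Write $a=(a_1,\dots,a_{l_0})$.

This changes $\mathcal K$ by a finite-rank operator and preserves (13) and (14). The modified linear problem has no kernel, because at the modified frequencies it is an initial value problem. Sections 5 and 6 therefore give a unique small solution $z(a,\kappa)$, with $\|z\|_s\le C|a|$. The constants are uniform on $[\kappa_-,\kappa_+]$, since the finitely many low-frequency operators depend continuously on $\kappa$. By uniqueness, the solution is symmetric under $y\mapsto-y$.

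Rescale the circle to a fixed length. Then $\kappa$ appears only as a factor in front of $\partial_y$. Changing $\kappa$ to $\kappa'$ changes the equation by $O(|\kappa-\kappa'|)$ in $\mathcal Y^{s-1}$. The argument for (16) shows that $z$ is continuous in $(a,\kappa)$, with values in $\mathcal X^{s-1}$.

Let $F(a,\kappa)\in\mathbb R^{2l_0}$ list the coefficients of $\big(\Psi,-(p-\bar p)/\bar\rho\big)$ at the exit, at the frequencies $l\kappa$, $1\le l\le l_0$. It is continuous, and as in Section 6,
$$F(a,\kappa)=\big(\Gamma(l\kappa)a_l\big)_{l=1}^{l_0}+O(|a|^2).$$
By the choice of $\kappa_0$, the product $\prod_lD(l\kappa)$ has opposite signs at $\kappa_-$ and $\kappa_+$. So the Brouwer degrees of $F(\cdot,\kappa_\pm)$ differ on every sufficiently small ball about $0$. By homotopy invariance, $F(\cdot,\kappa)$ vanishes on the boundary of that ball for some $\kappa\in[\kappa_-,\kappa_+]$.

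Such a zero solves the original problem. It depends on $y$ because $a\ne0$, and by symmetry it satisfies the wall conditions at $y=0$ and $y=\pi/\kappa$. Shrinking the interval and the ball completes the proof. ∎

## 9. Proof of Theorem 4

Delete the front and the subsonic region from Sections 4–6. At the entrance, $\tilde v,\tau,K$ are now given. The density there is determined by $h=K+\Phi-\frac12|\mathbf u|^2$ and $\sigma$, so the remaining linearized entrance row is $w-J\Psi/c^2$. Its remainder is analytic in $\Psi(0)$ and the data, and satisfies (13).

Proposition 7 now needs only Steps 1 and 2, whose constants are uniform for $0<L\le L_1<L_{\max}$. The proofs of Proposition 9 and Theorem 1 are unchanged, with $D$ replaced by the scalar $d(\kappa,L)=\Psi(L)$. Here $\Psi$ solves (4) with
$$K=\tau=0,\qquad(W,Y,\Psi,\Psi')(0)=(c(0)^{-2},0,1,0).$$
The function $d(\kappa,\cdot)$ is analytic, and $d(\kappa,0)=1$. For $L\le L_1$, only finitely many frequencies can give zeros. This proves the first assertion.

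Now take a periodic background as in Section 8, and let $\kappa=0$. Then $W=c(0)^{-2}$ is constant, and $\xi=(\Psi,\Psi',JW)$ solves the unforced variational equation of (17). Thus $\mathcal E=de(\xi)$ is constant, equal to
$$b_0-\rho(0)+J\big(J/b_0-u(0)\big)W .$$
This tends to $0$ with the amplitude. So for small amplitude, $\Theta'=-(T_e\mathcal E+T_JJW)/T$ is a nonzero constant.

As in (18), $\Psi=\Theta E+O(1)$. Since $E$ is periodic and takes both signs, $d(0,L)=\Psi(L)$ vanishes for infinitely many $L$. ∎
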